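\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\EE}{\mathbb E}
\newcommand{\II}{\mathcal I}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\XX}{\mathcal X}
\newcommand{\ee}{\mathsf e}
\newcommand{\e}{\varepsilon}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Maxwell-Stefan systems with metric diffusivities]{Global classical solutions for Maxwell-Stefan systems whose diffusivities satisfy the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

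\begin{abstract}
The Maxwell-Stefan reaction-diffusion system for an ideal mixture of arbitrarily many species is studied for large data. It is shown that on planar domains classical solutions exist for all times if the binary diffusivities satisfy the triangle inequality, or a slightly relaxed form of it. Their ratios may be arbitrarily large, and the kinetics need only preserve mass and positivity. Under a weaker inequality the same holds on intervals, and for radial solutions in every dimension. Every measurable initial composition gives rise to a solution which is classical for positive times, with bounds independent of the data. The proof rests on an exact identity for the time derivative of the entropy production. In the plane this identity involves only squares and the Kor\'anyi metric of the Heisenberg group. For reversible mass-action kinetics without boundary equilibria, all these solutions converge exponentially.
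\end{abstract}

\maketitle

\section{Introduction}

\subsection{Maxwell-Stefan diffusion of many species}
In a mixture of several gases, each species is driven by its own concentration gradient and slowed down by friction with all the others. The Maxwell-Stefan equations express the balance of these forces, see \cite{Bothe,Gio}.

Let $\Omega\subset\RR^n$ be a bounded domain of class $C^{2+\alpha}$ with outer normal $\nu$, filled with $N\geq2$ species. For an ideal, isothermal and isobaric mixture at rest, the mole fractions $y_i\geq0$, with $\sum_iy_i=1$, and the fluxes $J_i$ solve
\begin{equation}\label{MS}\tag{MS}
\left\{\begin{aligned}
\partial_ty_i+\dv J_i&=r_i(y)&&\text{in }\Omega,\ t>0,\\
\nabla y_i=\sum_{j\neq i}f_{ij}(y_iJ_j-y_jJ_i),\qquad \sum_iJ_i&=0&&\text{in }\Omega,\ t>0,\\
\partial_\nu y&=0&&\text{on }\partial\Omega,\ t>0,\\
y(0)&=y_0&&\text{in }\Omega.
\end{aligned}\right.
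\end{equation}
The \emph{friction coefficients} $f_{ij}=f_{ji}>0$ are constants, and
$$D_{ij}=1/f_{ij},\qquad i\neq j,$$
are the \emph{binary diffusivities}. Throughout, the kinetics $r\in C^2(\RR^N;\RR^N)$ are assumed to be mass and positivity preserving. This means that $\sum_ir_i=0$, and that $r_i(y)\geq0$ for every composition $y$ with $y_i=0$. System \eqref{MS} is the molar-based model of \cite{Bothe,JS13}. It is also the case $M=I$, $\rho=1$ of the mass-based model of Herberg, Meyries, Pr\"uss and Wilke \cite{HMPW}.

In \cite{HMPW} it is proved that \eqref{MS} has unique local classical solutions, and that these are global \emph{provided} they stay bounded in $W_p^{2-2/p}$ for some $p>n+2$. The estimates at hand are far from such a bound. They are $0\leq y_i\leq1$ and the entropy balance, which for $r=0$ reads
\begin{equation}\label{entropy}
\frac{d}{dt}\int_\Omega\sum_iy_i\log y_i\,dx=-\int_\Omega\sigma\,dx,\qquad
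\sigma=\sum_{i<j}f_{ij}y_iy_j|v_i-v_j|^2.
\end{equation}
Here $v_i=J_i/y_i$ are the velocities of the species, and $\sigma$ is the density of the \emph{entropy production}. With respect to the parabolic scaling, \eqref{entropy} is supercritical even for $n=1$.

\subsection{Main results}
We show that the entropy production is itself a Lyapunov function, up to lower order terms, if the $D_{ij}$ behave like distances between the species. The conditions are, for all pairwise distinct $i,j,k$,
\begin{align}
D_{ik}&\leq D_{ij}+D_{jk}+\tfrac32\sqrt{D_{ij}D_{jk}},\label{T1}\tag{\textbf{T1}}\\
D_{ik}&\leq D_{ij}+D_{jk}+\tfrac27\min\{D_{ij},D_{jk}\}.\label{T2}\tag{\textbf{T2}}
\end{align}
The triangle inequality implies \eqref{T2}, which implies \eqref{T1}. Both conditions define cones with nonempty interior in the space of all $N(N-1)/2$ coefficients, and neither restricts the ratio of the largest to the smallest diffusivity. The hard-sphere diffusivities of kinetic theory satisfy the triangle inequality for equal diameters and arbitrary molecular masses. They satisfy \eqref{T1} whenever the diameters differ by a factor of at most $3/2$ and the masses by a factor of at most $100$ (Lemma \ref{lem:gas}).

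We consider two situations.
\begin{itemize}
\item In the \emph{planar case}, $n=2$, the domain $\Omega$ is arbitrary, and \eqref{T2} holds.
\item In the \emph{radial case}, \eqref{T1} holds, and either $\Omega$ is an interval, or $\Omega$ is a ball or a spherical shell in $\RR^n$, $n\geq2$, centered at the origin, and the data are radial.
\end{itemize}
Our main result, Theorem \ref{thm:global}, states that in both cases, and for every $N$, \emph{all classical solutions of \eqref{MS} are global}. For $t\geq\tau>0$ they are bounded in $W_p^{2-2/p}$ by a constant which does not depend on the initial data. Consequently every measurable initial composition, for instance a step function, has a solution which is classical for $t>0$. For reversible mass-action kinetics without boundary equilibria, the conditional convergence result of \cite[Proposition 4.4]{HMPW} becomes unconditional (Theorem \ref{thm:conv}).

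The key is Theorem \ref{thm:identity}. For $n=2$ and $r=0$ it says that, up to a boundary term,
\begin{equation}\label{intro-id}
-\frac{d}{dt}\int_\Omega\sigma\,dx=\int_\Omega\Big(\sum_iy_i\big(|S_i^\circ|^2+\tfrac32(\dv v_i-\tfrac12G_i)^2\big)+\frac18\sum_{i<j}K_{ij}d_{ij}^4\Big)dx.
\end{equation}
Here $S_i^\circ$ is the trace-free symmetric part of $\nabla v_i$, and $G_i=\sum_jf_{ij}y_j|v_i-v_j|^2$. The weights $K_{ij}$ come from the square of the friction operator, and they are nonnegative under the triangle inequality. The velocities $v_i$ are not gradients, and their vorticities enter the computation with the wrong sign. After a suitable integration by parts they merge with the quartic terms into $d_{ij}^4$, where $d_{ij}$ is the Kor\'anyi distance of two points in the Heisenberg group.

Thus on convex planar domains the entropy is a convex function of time, and
$$\int_\Omega\sigma\,dx\leq\frac{2(N-1)|\Omega|}{t},$$
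with a constant independent of the data and of the diffusivities (Proposition \ref{prop:fisher}). Some condition on the $D_{ij}$ is needed for this monotonicity, already for $N=4$ and $n=1$ (Proposition \ref{prop:example}).

We do not settle the problem for $n\geq3$ without symmetry. There the entropy production is supercritical, and the counterpart of \eqref{intro-id} contains an indefinite term. The mass-based model with unequal molar masses is not covered either, and we do not claim uniqueness for merely measurable data.

Let us compare with earlier work. Global weak solutions for arbitrary frictions are constructed in \cite{JS13}, and their long-time behavior with reactions is studied in \cite{DJT}. Weak-strong uniqueness is proved in \cite{HJT} and partial regularity in \cite{BRZ}. Global classical solutions near equilibrium are obtained in \cite{Gio,HMPW}. For large data, three species with two equal diffusivities are treated in \cite{BGS}.

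The closest results are those of Bothe. For $r=0$, and without our restrictions on the dimension, he proves global strong solvability for three species \cite{Bothe3}, for additive frictions $f_{ij}=g_i+g_j$ \cite{BotheA}, and for the affine Darken class \cite{BotheD}, whose members with constant coefficients are the products $f_{ij}=g_ig_j$. His proofs use coordinates which diagonalize the diffusion matrix, together with De Giorgi's method. These classes of constant coefficients have $N$ parameters, so that for $N\geq4$ they have measure zero. Our result does not contain his. It uses no such coordinates, and to our knowledge it is the first large-data result for $N\geq4$ which covers an open set of coefficients with unbounded ratios.

Differentiating the entropy twice is a classical idea of McKean \cite{McKean} and of Bakry and \'Emery \cite{BE}, and adding divergences to complete squares is systematized in \cite{JM}. The strategy of excluding blow-up through a monotone Fisher information follows the work on the Landau and Boltzmann equations in \cite{GS,ISV}. We also use Cygan's triangle inequality for the Kor\'anyi gauge \cite{Cygan} and Glaeser's inequality \cite{Glaeser}, and we recall their short proofs.

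Section \ref{sec:algebra} contains the algebra of the friction operator. In Section \ref{sec:fisher} we prove the identity and the resulting differential inequality. Global existence and convergence are derived in Section \ref{sec:global}. The appendix collects the local theory and a regularity criterion.\smallskip

\textbf{Notations.} With $\ee=(1,\ldots,1)^{\mathsf T}\in\RR^N$ we set
$$\EE=\{\ee\}^\perp,\qquad \DD=\{y\in[0,1]^N: y\cdot\ee=1\},\qquad \mathring\DD=\DD\cap(0,1)^N,$$
and, for $p>n+2$,
$$\XX_p=\{y\in W_p^{2-2/p}(\Omega;\RR^N):\ y(\overline\Omega)\subset\DD,\ \partial_\nu y=0\}.$$
We put $f_{ii}=0$ and $\underline f=\min_{i\neq j}f_{ij}$. For $a,b\in\RR^n$, the vector $a\wedge b$ has the components $a^\alpha b^\beta-a^\beta b^\alpha$, $\alpha<\beta$. It is a scalar for $n=2$ and zero for $n=1$. Constants $C,c>0$ may depend on $\Omega$, $N$, $f_{ij}$ and $r$, but never on the solution.

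\section{The friction operator and its square}\label{sec:algebra}

In this section $y\in\mathring\DD$ is fixed. For families $a=(a_i)$ and $b=(b_i)$ indexed by the species, products are taken species by species. We write
$$\av a=\sum_iy_ia_i,\qquad [a]_{ij}=a_i-a_j,\qquad (La)_i=\sum_jf_{ij}y_j[a]_{ij},$$
also for vector-valued families. The \emph{friction operator} $L$ satisfies
\begin{equation}\label{gamma}
\Gamma(a,b)_i:=\sum_jf_{ij}y_j[a]_{ij}[b]_{ij}=\big(a\,Lb+b\,La-L(ab)\big)_i
\end{equation}
and
\begin{equation}\label{dirichlet}
\av{a\,Lb}=\sum_{i<j}f_{ij}y_iy_j[a]_{ij}[b]_{ij}=\tfrac12\av{\Gamma(a,b)}.
\end{equation}
In particular $L$ is symmetric with respect to $\av{ab}$. If $\av a=0$, then
\begin{equation}\label{gap}
\Gamma(a,a)_i\geq\underline f\,a_i^2,\qquad \av{a\,La}\geq\underline f\av{a^2},\qquad \av{(La)^2}\geq\underline f^2\av{a^2}.
\end{equation}
Hence $L$ is a bijection of $\{a:\av a=0\}$.

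The triangle inequality enters through the square of $L$. For pairwise distinct $i,j,k$ let
$$\beta_{ij}=f_{ij}^2y_iy_j(y_i+y_j),\qquad \pi_{ijk}=y_iy_jy_kf_{ij}f_{jk}f_{ik},\qquad g_{ij}^k=D_{ik}+D_{jk}-D_{ij}.$$

\begin{Lem}\label{lem:square}
For all $a,b\in\RR^N$ we have
$$\av{La\,Lb}=\sum_{i<j}K_{ij}[a]_{ij}[b]_{ij},\qquad K_{ij}=\beta_{ij}+\sum_{k\neq i,j}\pi_{ijk}\,g_{ij}^k.$$
\end{Lem}
\begin{proof}
By polarization we may take $a=b$. In
$$\av{(La)^2}=\sum_k\sum_{i,j\neq k}y_ky_iy_jf_{ki}f_{kj}[a]_{ki}[a]_{kj},$$
the terms with $i=j$ add up to $\sum_{i<j}\beta_{ij}[a]_{ij}^2$. For $i\neq j$ we use $y_ky_iy_jf_{ki}f_{kj}=\pi_{ijk}D_{ij}$ and $2[a]_{ki}[a]_{kj}=[a]_{ki}^2+[a]_{kj}^2-[a]_{ij}^2$. Collecting the coefficient of $[a]_{ij}^2$ gives the claim.
\end{proof}

For $v_1,\ldots,v_N\in\RR^n$ and $\phi_1,\ldots,\phi_N\in\RR^{n(n-1)/2}$ we define
\begin{equation}\label{Gd}
G_i=\sum_jf_{ij}y_j|[v]_{ij}|^2,\qquad
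d_{ij}=\Big(|[v]_{ij}|^4+4\big|[\phi]_{ij}+v_i\wedge v_j\big|^2\Big)^{1/4}.
\end{equation}
Note that $d_{ij}=d_{ji}$. The Cauchy-Schwarz inequality for the $N-1$ summands of $G_i$ gives
\begin{equation}\label{Gbeta}
\av{G^2}\leq(N-1)\sum_{i<j}\beta_{ij}|[v]_{ij}|^4.
\end{equation}

\begin{Lem}\label{lem:plane}
Let $n=2$ and assume \eqref{T2}. Then for all $v$ and $\phi$,
$$\sum_{i<j}K_{ij}d_{ij}^4\geq\frac{\av{G^2}}{N-1}.$$
\end{Lem}
\begin{proof}
\emph{Step 1.} We recall why $d$ satisfies the triangle inequality \cite{Cygan}. The complex numbers
$$Z_{ij}=|[v]_{ij}|^2+2\mathrm i\,([\phi]_{ij}+v_i\wedge v_j)$$
have modulus $d_{ij}^2$, and
$$Z_{ik}=Z_{ij}+Z_{jk}+2\big([v]_{ij}\cdot[v]_{jk}-\mathrm i\,[v]_{ij}\wedge[v]_{jk}\big).$$
The last bracket has modulus $|[v]_{ij}||[v]_{jk}|\leq d_{ij}d_{jk}$. Thus $d_{ik}\leq d_{ij}+d_{jk}$.

\emph{Step 2.} In view of \eqref{Gbeta} and $d_{ij}\geq|[v]_{ij}|$, it suffices to show for each triple of species, say $1,2,3$, that
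\begin{equation}\label{triple2}
g_{13}^2d_{13}^4+g_{12}^3d_{12}^4+g_{23}^1d_{23}^4\geq0.
\end{equation}
This is clear if the three coefficients are nonnegative. Otherwise we may assume $g_{13}^2=-\gamma<0$. By \eqref{T2} we have $2D_{12},2D_{23}\geq7\gamma$, and therefore
$$g_{23}^1=2D_{12}+\gamma\geq8\gamma,\qquad g_{12}^3=2D_{23}+\gamma\geq8\gamma.$$
Now \eqref{triple2} follows from $d_{13}^4\leq(d_{12}+d_{23})^4\leq8(d_{12}^4+d_{23}^4)$.
\end{proof}

For $n=1$ an additional positive term will be available.

\begin{Lem}\label{lem:line}
Let $n=1$ and assume \eqref{T1}. Then for all $v$,
$$\frac3{32}\av{G^2}+\frac18\sum_{i<j}K_{ij}[v]_{ij}^4\geq\frac{7\av{G^2}}{32(N-1)}.$$
\end{Lem}
\begin{proof}
Expand $\av{G^2}$ as in the proof of Lemma \ref{lem:square}. On the left-hand side, the terms involving only two species add up to $\frac7{32}\sum_{i<j}\beta_{ij}[v]_{ij}^4$. By \eqref{Gbeta} it remains to show that each triple of species contributes a nonnegative amount.

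Label the triple such that $a=v_2-v_1\geq0$ and $b=v_3-v_2\geq0$, and let $c=a+b$. Its contribution is $\pi_{123}/16$ times
\begin{align*}
&D_{23}\big(3a^2c^2+2(a^4+c^4-b^4)\big)+D_{12}\big(3b^2c^2+2(b^4+c^4-a^4)\big)+D_{13}\big(3a^2b^2+2(a^4+b^4-c^4)\big)\\
&\qquad=D_{23}\,a^2(P+a^2)+D_{12}\,b^2(P+b^2)-(D_{13}-D_{12}-D_{23})\,ab\,(8a^2+9ab+8b^2),
\end{align*}
where $P=6(a^2+ab+b^2)$. We have
$$\sqrt{(P+a^2)(P+b^2)}\geq P+ab\geq\tfrac34(8a^2+9ab+8b^2).$$
Hence the first two terms are together at least $\frac32\sqrt{D_{12}D_{23}}\,ab\,(8a^2+9ab+8b^2)$, and \eqref{T1} finishes the proof.
\end{proof}

For hard spheres with masses $m_i$ and diameters $a_i$, the first Chapman-Enskog approximation \cite{CC} gives, up to a common factor,
\begin{equation}\label{hs}
D_{ij}=\frac{E_{ij}}{(a_i+a_j)^2},\qquad E_{ij}=\sqrt{m_i^{-1}+m_j^{-1}}.
\end{equation}

\begin{Lem}\label{lem:gas}
The diffusivities \eqref{hs} satisfy the triangle inequality if all $a_i$ are equal. They satisfy \eqref{T1} if $\max a_i\leq\frac32\min a_i$ and $\max m_i\leq100\min m_i$.
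\end{Lem}
\begin{proof}
The first assertion follows from $E_{ik}^2\leq E_{ij}^2+E_{jk}^2$. For the second, note that $a_i+a_j$ and $a_j+a_k$ are at most $\frac54(a_i+a_k)$. So it suffices to show
$$\tfrac{25}{16}E_{ik}\leq E_{ij}+E_{jk}+\tfrac32\sqrt{E_{ij}E_{jk}}.$$
By symmetry and homogeneity let $E_{ij}=1\geq E_{jk}=\e$. Then $E_{ik}\leq1+\e/2$, and $\e^2\geq2/101>(3/8)^4$. Thus $\frac32\sqrt\e\geq\frac9{16}$, and the inequality follows.
\end{proof}

\section{The evolution of the entropy production}\label{sec:fisher}

\subsection{An exact identity}
By a \emph{profile} we mean a function $y\in C^2(\overline\Omega;\mathring\DD)$ with $\partial_\nu y=0$. Put $\ell_i=-\nabla\log y_i$, so that $\av\ell=0$. In terms of $v_i=J_i/y_i$, the Maxwell-Stefan relations read
$$Lv=\ell,\qquad \av v=0.$$
They determine vector fields $v_i\in C^1(\overline\Omega;\RR^n)$, which are tangential at $\partial\Omega$. We write
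$$\delta_i=\dv v_i,\qquad S_i=\tfrac12\big(\nabla v_i+(\nabla v_i)^{\mathsf T}\big),\qquad \zeta_i=\nabla\wedge v_i,$$
and define $G$ by \eqref{Gd}. By \eqref{dirichlet}, $\sigma=\av{v\cdot\ell}=\frac12\av G$.

The velocities maximize a concave quadratic form, namely
$$\sigma=\max_{\xi_1,\ldots,\xi_N\in\RR^n}\Big(-2\sum_i\xi_i\cdot\nabla y_i-\sum_{i<j}f_{ij}y_iy_j|[\xi]_{ij}|^2\Big).$$
Hence the variation of $v$ does not contribute to the variation of $\sigma$. The derivative of $\int_\Omega\sigma\,dx$ in a direction $z\in C^1(\overline\Omega;\EE)$ is therefore
\begin{equation}\label{variation}
-\int_\Omega\sum_i\big(2v_i\cdot\nabla z_i+G_iz_i\big)\,dx=\int_\Omega\sum_iz_i(2\delta_i-G_i)\,dx.
\end{equation}
We evaluate the right-hand side in the direction of the diffusive flow. Let $\mathrm{II}(\xi,\xi)=\xi\cdot(\xi\cdot\nabla)\nu$ be the second fundamental form of $\partial\Omega$. It is nonnegative if $\Omega$ is convex.

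\begin{The}\label{thm:identity}
Let $n\geq1$, let the $f_{ij}>0$ be arbitrary, and let $y$ be a profile. Then $\av{\zeta+v\wedge\ell}=0$. Define $\phi$ by $L\phi=\zeta+v\wedge\ell$, $\av\phi=0$, define $d_{ij}$ by \eqref{Gd}, and set
$$\QQ=\av{|S|^2+\delta^2-\tfrac32\delta G+\tfrac38G^2}+\frac18\sum_{i<j}K_{ij}d_{ij}^4.$$
Then
\begin{equation}\label{identity}
\int_\Omega\sum_i\dv(y_iv_i)\,(2\delta_i-G_i)\,dx=\int_\Omega\QQ\,dx+\int_{\partial\Omega}\av{\mathrm{II}(v,v)}.
\end{equation}
\end{The}
\begin{proof}
We abbreviate
$$u_i=\tfrac12|v_i|^2,\qquad w_i=v_i\cdot\ell_i,\qquad q_i=v_i\wedge\ell_i.$$
Then $2u|\ell|^2=w^2+|q|^2$, and \eqref{gamma} gives $Lu=w-G/2$. We use $\nabla y_i=-y_i\ell_i$ throughout.

\emph{Step 1.} For a smooth vector field $\xi$ we have
$$\dv\big(\xi\dv\xi-(\xi\cdot\nabla)\xi\big)=(\dv\xi)^2-\tr\big((\nabla\xi)^2\big).$$
Multiply by $y_i$ and integrate by parts. The resulting formula contains only first derivatives of $\xi$, so by approximation it holds for $\xi=v_i$. Since $v_i$ is tangential, $\nu\cdot(v_i\cdot\nabla)v_i=-\mathrm{II}(v_i,v_i)$ on $\partial\Omega$. Since also $\tr((\nabla v_i)^2)=|S_i|^2-\frac12|\zeta_i|^2$, we obtain
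$$\int_\Omega\av{\delta^2-w\delta}\,dx=\int_\Omega\av{|S|^2-\tfrac12|\zeta|^2-\ell\cdot(v\cdot\nabla)v}\,dx+\int_{\partial\Omega}\av{\mathrm{II}(v,v)}.$$
Now $\dv(y_iv_i)=y_i(\delta_i-w_i)$, so the integrand on the left of \eqref{identity} is $\av{2(\delta^2-w\delta)-\delta G+wG}$. We apply the last formula to exactly one of the two copies of $\delta^2-w\delta$. This produces the boundary term in \eqref{identity}, and the integrand
\begin{equation}\label{step1}
\av{|S|^2-\tfrac12|\zeta|^2+\delta^2-\delta G-w\delta+wG-\ell\cdot(v\cdot\nabla)v}.
\end{equation}

\emph{Step 2.} The vector field $V=\av{u\ell}=\sum_{i<j}f_{ij}y_iy_j[u]_{ij}[v]_{ij}$ is of class $C^1$ and tangential, so $\int_\Omega\dv V\,dx=0$. Differentiating $[u]_{ij}$, $[v]_{ij}$ and $y_iy_j$ in turn, we find
$$\dv V=\av{\ell\cdot\nabla u+\delta\,Lu-\ell\cdot\Gamma(u,v)}.$$
Moreover $\ell\cdot(\nabla u-(v\cdot\nabla)v)=-\zeta\cdot q$. Adding $\dv V$ to \eqref{step1} thus gives the integrand
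\begin{equation}\label{step2}
\av{|S|^2+\delta^2-\tfrac32\delta G-\tfrac12|\zeta|^2-\zeta\cdot q}+\av{wG-\ell\cdot\Gamma(u,v)}.
\end{equation}
The remaining steps show that \eqref{step2} equals $\QQ$ pointwise.

\emph{Step 3.} By \eqref{gamma}, $\Gamma(u,v)=u\ell+v\,Lu-L(uv)$. Therefore
\begin{align*}
\av{wG-\ell\cdot\Gamma(u,v)}&=\av{\tfrac32wG-\tfrac32w^2-\tfrac12|q|^2+Lv\cdot L(uv)}\\
&=\av{\tfrac38G^2-\tfrac12|q|^2}+\av{Lv\cdot L(uv)-\tfrac32(Lu)^2}.
\end{align*}
We apply Lemma \ref{lem:square} to the last average. With $\bar v=(v_i+v_j)/2$ and $h=[v]_{ij}$ we have
$$[u]_{ij}=\bar v\cdot h,\qquad [uv]_{ij}=\big(\tfrac12|\bar v|^2+\tfrac18|h|^2\big)h+(\bar v\cdot h)\bar v,\qquad \bar v\wedge h=-v_i\wedge v_j.$$
It follows that $[v]_{ij}\cdot[uv]_{ij}-\frac32[u]_{ij}^2=\frac18|h|^4+\frac12|v_i\wedge v_j|^2$. Hence \eqref{step2} equals
\begin{equation}\label{step3}
\av{|S|^2+\delta^2-\tfrac32\delta G+\tfrac38G^2}+\frac18\sum_{i<j}K_{ij}|[v]_{ij}|^4
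+\frac12\Big(\sum_{i<j}K_{ij}|v_i\wedge v_j|^2-\av{|\zeta+q|^2}\Big).
\end{equation}

\emph{Step 4.} Taking the curl of $\av v=0$ gives $\av{\zeta+q}=0$, so that $\phi$ is well defined. Taking the curl of $Lv=\ell$, where $\ell_i$ is a gradient, gives
\begin{equation}\label{curl}
(L\zeta)_i=\sum_jf_{ij}y_j\,\ell_j\wedge[v]_{ij}=\sum_jf_{ij}y_j\,[v]_{ij}\wedge[\ell]_{ij}.
\end{equation}
For the second equality we subtracted $0=\ell_i\wedge(Lv)_i$. By \eqref{gamma}, the right-hand side is the $i$-th entry of $v\wedge L\ell+Lv\wedge\ell-Lq$, and $Lv\wedge\ell=0$. Thus
$$L^2\phi=L(\zeta+q)=v\wedge L^2v.$$
We multiply by $\phi$, average, and use the symmetry of $L$ and Lemma \ref{lem:square} on both sides. For a scalar family $\psi$ one has $[\psi v]_{ij}\wedge[v]_{ij}=-[\psi]_{ij}\,v_i\wedge v_j$. Applying this to each component of $\phi$, we arrive at
$$\av{|\zeta+q|^2}=\sum_{i<j}K_{ij}|[\phi]_{ij}|^2=-\sum_{i<j}K_{ij}[\phi]_{ij}\cdot(v_i\wedge v_j).$$
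Consequently the last bracket in \eqref{step3} equals $\sum_{i<j}K_{ij}|[\phi]_{ij}+v_i\wedge v_j|^2$, and \eqref{step3} is $\QQ$.
\end{proof}

\subsection{Coercivity}
All constants in this subsection are independent of $\min_iy_i$. Since $|\ell_i|\leq C(|v_i|+\av{|v|})$, we have $\av{|\ell|^m}\leq C\av{|v|^m}$ for $m=2,4$. Together with \eqref{gap} this yields
\begin{equation}\label{gradsigma}
|\nabla y|^2\leq\av{|\ell|^2}\leq C\av{|v|^2}\leq C\sigma,\qquad G_i\geq\underline f\,|v_i|^2.
\end{equation}

\begin{Lem}\label{lem:coercive}
Let $y$ be a profile. Assume that $n=1$ and \eqref{T1} holds, or that $n=2$ and \eqref{T2} holds. Then
$$\QQ\geq\frac{\sigma^2}{2(N-1)},\qquad \av{|v|^4+|\nabla v|^2}+|\nabla y|^4+|\nabla^2y|^2\leq C\QQ.$$
\end{Lem}
\begin{proof}
With $S^\circ=S-\frac1n\delta I$, the first average in $\QQ$ equals
$$\av{2(\delta-\tfrac38G)^2+\tfrac3{32}G^2}\quad\text{if }n=1,\qquad
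\av{|S^\circ|^2+\tfrac32(\delta-\tfrac12G)^2}\quad\text{if }n=2.$$
Lemmas \ref{lem:line} and \ref{lem:plane} give $\QQ\geq\av{G^2}/(8(N-1))$ and $\av{|S|^2}\leq C\QQ$. The first assertion follows from $\av{G^2}\geq\av G^2=4\sigma^2$. By \eqref{gradsigma} we also have $\av{|v|^4}\leq C\QQ$.

The symmetry of $L$ implies $\av{v\wedge Lv}=0$, and so $\av\zeta=0$. By \eqref{curl}, $|(L\zeta)_i|\leq C(|v_i|^2+\av{|v|^2})$. Hence \eqref{gap} gives $\av{|\zeta|^2}\leq C\av{|v|^4}$, which completes the bound for $\nabla v$. The derivatives of $y$ are then estimated by means of
$$\nabla y_i=-y_i\ell_i,\qquad \nabla^2y_i=y_i(\ell_i\otimes\ell_i-\nabla\ell_i),\qquad
\nabla\ell_i=(L\nabla v)_i-\sum_jf_{ij}y_j\,\ell_j\otimes[v]_{ij},$$
and $y_i\leq1$.
\end{proof}

\subsection{The differential inequality}
In the planar case let $\omega=\Omega$. In the radial case let $\omega=(a,b)$ be the interval $\Omega$ if $n=1$, and the range of $s=|x|$ if $n\geq2$. A radial profile is then a profile on $\omega$, and from now on $v$, $\delta$, $G$ and $\QQ$ refer to this one-dimensional profile. In both cases we set
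$$\II=\int_\omega\sigma.$$
Note that in the radial case the integral does not carry the weight $s^{n-1}$.

By a \emph{positive solution} we mean a maximal solution from Theorem \ref{thm:local} whose initial value $y_0\in\XX_p$ takes values in $\mathring\DD$ and, in the radial case with $n\geq2$, is radial. Then $y(t)$ is a profile for each $t\in(0,t^+)$. Radial symmetry persists by uniqueness.

\begin{Pro}\label{prop:fisher}
In the planar and in the radial case, each positive solution satisfies
\begin{equation}\label{fisher}
\frac{d\II}{dt}+\frac12\int_\omega\QQ\leq C\II,\qquad t\in(0,t^+).
\end{equation}
If $r=0$ and $\omega$ is convex, then $\frac{d}{dt}\II\leq-\int_\omega\QQ$ and $\II(t)\leq2(N-1)|\omega|/t$.
\end{Pro}
\begin{proof}
Since $y\in C^1((0,t^+);C^1(\overline\Omega))$, the derivative of $\II$ is given by \eqref{variation} on $\omega$, with $z=\partial_ty$. We treat the reaction part $r(y)$ and the diffusion part $\partial_ty-r(y)$ separately.

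\emph{Step 1.} As $r$ is Lipschitz continuous on $\DD$ and preserves positivity, there is $\lambda\geq0$ such that $h_i(y)=r_i(y)+\lambda y_i\geq0$ on $\DD$ for all $i$. The term $\lambda y$ does not contribute to the left-hand side of \eqref{variation}, because
$$\sum_i(2v_i\cdot\nabla y_i+G_iy_i)=-2\sigma+2\sigma=0.$$
The function $H_i(\xi)=h_i(\xi_1^2,\ldots,\xi_N^2)$ is nonnegative and of class $C^2$ on the unit sphere of $\RR^N$. Taylor's formula along great circles shows that its tangential gradient is bounded by $C\sqrt{H_i}$, as in \cite{Glaeser}. We insert $\xi_j=\sqrt{y_j}$, for which $|\nabla\xi|^2=\frac14\av{|\ell|^2}$. With \eqref{gradsigma} we get $|\nabla(h_i(y))|\leq C\sqrt{h_i\sigma}$, and then
$$-2v_i\cdot\nabla(h_i(y))-G_ih_i\leq C|v_i|\sqrt{h_i\sigma}-\underline f\,h_i|v_i|^2\leq C\sigma.$$
So the reaction part contributes at most $C\II$.

\emph{Step 2.} Put $\kappa=\av{|v|^2}$. In the planar case, by Theorem \ref{thm:identity}, the diffusion part contributes $-\int_\Omega\QQ\,dx-\int_{\partial\Omega}\av{\mathrm{II}(v,v)}$. The boundary term has a good sign if $\Omega$ is convex. In general it is bounded by $C\int_{\partial\Omega}\kappa\leq C\int_\Omega(|\nabla\kappa|+\kappa)\,dx$. By \eqref{gradsigma} and Lemma \ref{lem:coercive},
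$$|\nabla\kappa|\leq\av{2|v||\nabla v|+|\ell||v|^2}\leq C\sqrt{\sigma\QQ}.$$
Young's inequality now gives \eqref{fisher}.

\emph{Step 3.} In the radial case the diffusion part is $-\partial_s(y_iv_i)-\frac{n-1}sy_iv_i$. By Theorem \ref{thm:identity} on $\omega$, the first term contributes $-\int_\omega\QQ$. The second is present only for $n\geq2$. By \eqref{gamma} and the symmetry of $L$ we have $\av{vG}=\av{v^2\ell}$, and hence $\av{v(2\delta-G)}=\partial_s\kappa$. So the second term contributes
$$-(n-1)\int_a^b\frac{\partial_s\kappa}s\,ds=-(n-1)\int_a^b\frac{\kappa}{s^2}\,ds\leq0.$$
Here we used that $v$ is of class $C^1$ and vanishes at $a$ and $b$, also if $a=0$. This proves \eqref{fisher}.

Finally, Lemma \ref{lem:coercive} and Jensen's inequality give $\int_\omega\QQ\geq\II^2/(2(N-1)|\omega|)$. If $r=0$ and $\omega$ is convex, integration yields the stated decay.
\end{proof}

The following example, which is not used later, shows that the monotonicity fails for general frictions.

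\begin{Pro}\label{prop:example}
Let $\Omega=(0,1)$, $N=4$, $r=0$, and
$$f_{12}=f_{34}=\mu,\qquad f_{13}=2,\qquad f_{14}=f_{23}=f_{24}=1.$$
For all large $\mu$ there is a smooth profile at which the derivative of $\II$ along \eqref{MS} is positive.
\end{Pro}
\begin{proof}
Write $y=(\rho\theta,\rho(1-\theta),(1-\rho)\vartheta,(1-\rho)(1-\vartheta))$ and $R=1+\theta\vartheta$. By a Schur complement, the inverse of $L$ on $\{\av a=0\}$ extends analytically in $(y,1/\mu)$ to $\mathring\DD\times\{0\}$. It therefore suffices to find a profile for the limit $\mu=\infty$. There $v_1=v_2=j/\rho$ and $v_3=v_4=-j/(1-\rho)$ with $j=-\rho'/R$, and
$$\sigma=\frac{(\rho')^2}{R\rho(1-\rho)},\qquad \partial_t\rho=-j',\qquad \partial_t\theta=-\frac{j\theta'}\rho,\qquad \partial_t\vartheta=\frac{j\vartheta'}{1-\rho}.$$
Take a nontrivial $\chi\in C_c^\infty(0,1)$ with $0\leq\chi\leq1/8$, and set
$$\theta=\tfrac12+\chi\cos kx,\qquad \vartheta=\tfrac12+\chi\sin kx,\qquad \rho=\tfrac12+\int_0^xR\chi.$$
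Then $j=-\chi$, and $\rho\in[\frac12,\frac34]$ is Lipschitz continuous uniformly in $k$. The only term of $\partial_t\sigma$ which is unbounded as $k\to\infty$ is the one containing $\partial_tR$. Integrating its oscillating parts by parts, we obtain
$$\frac{d\II}{dt}=-\int_0^1\frac{\chi^3}{\rho(1-\rho)}\Big(\frac{\vartheta\theta'}\rho-\frac{\theta\vartheta'}{1-\rho}\Big)dx+O(1)
=\frac k2\int_0^1\frac{\chi^5}{\rho^2(1-\rho)^2}\,dx+O(1).$$
This is positive for large $k$.
\end{proof}

\section{Global existence and long-time behavior}\label{sec:global}

\subsection{A priori estimates}
In the radial case a bound for $\II$ controls a H\"older norm. In the planar case it is critical, and we need the dissipation $\QQ$ as well. We use the form \eqref{MSA} of the system, with the diffusion matrix $A_0$ from the appendix.

\begin{Pro}\label{prop:apriori}
Consider the planar or the radial case. For all $\tau>0$ and $\tilde p>n+2$ there is a constant $C(\tau,\tilde p)$ such that each positive solution satisfies
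$$\II(t)\leq C(1+t^{-1})\quad\text{for }t\in(0,t^+),\qquad
\|y(t)\|_{W_{\tilde p}^{2-2/\tilde p}}\leq C(\tau,\tilde p)\quad\text{for }t\in[\tau,t^+).$$
\end{Pro}
\begin{proof}
\emph{Step 1.} By \eqref{fisher} and Lemma \ref{lem:coercive} we have $\frac{d}{dt}\II\leq C-c\,\II^2$. This gives the first bound, whatever the initial value of $\II$.

By Lemma \ref{lem:cont}, and since $\tau\in(0,1]$ is arbitrary, it remains to bound $y(t)$ in $C^{1/2}(\overline\Omega)\cap H^1(\Omega)$ for $t\in[3\tau,t^+)$. In the radial case this follows from \eqref{gradsigma} and $H^1(\omega)\hookrightarrow C^{1/2}(\overline\omega)$.

\emph{Step 2.} Consider the planar case, and let $z=\partial_ty$. By \eqref{MSA}, $|z|\leq C(1+|\nabla y|^2+|\nabla^2y|)$. We integrate \eqref{fisher} and use Lemma \ref{lem:coercive}. For each interval $T\subset[\tau,t^+)$ of length at most one, this gives
\begin{equation}\label{integrated}
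\int_T\big(\|y\|_{H^2}^2+\|\nabla y\|_4^4+\|z\|_2^2\big)\,dt\leq C(\tau).
\end{equation}
For $y\in\DD$ the spectrum of $A_0(y)$ lies in the open right half-plane. Therefore
$$\Sigma(y)=\int_0^\infty e^{-sA_0(y)^{\mathsf T}}e^{-sA_0(y)}\,ds$$
is a smooth, symmetric and uniformly positive definite operator on $\EE$ with $\Sigma A_0+A_0^{\mathsf T}\Sigma=I$.

Since $y\in C^1((0,t^+);C^1(\overline\Omega))$, the weak form of \eqref{MSA} may be differentiated in time. Hence $z\in C^1((0,t^+);(H^1)')$ solves
$$\partial_tz=\dv\big(A_0(y)\nabla z+[A_0'(y)z]\nabla y\big)+r'(y)z$$
with the natural boundary condition. Testing with $\Sigma(y)z$, we find that $E=\int_\Omega z\cdot\Sigma(y)z\,dx$ satisfies
$$\frac{dE}{dt}+\|\nabla z\|_2^2\leq C\int_\Omega\big(|\nabla y||z||\nabla z|+|\nabla y|^2|z|^2+|z|^3+|z|^2\big)\,dx.$$
The right-hand side is at most $\frac14\|\nabla z\|_2^2+C(\|\nabla y\|_4^2+\|z\|_2)\|z\|_4^2+C\|z\|_2^2$. For $n=2$ we have $\|z\|_4^2\leq C\|z\|_2\|z\|_{H^1}$, and thus
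\begin{equation}\label{zenergy}
\frac{dE}{dt}+\frac12\|\nabla z\|_2^2\leq C\big(1+\|\nabla y\|_4^4+\|z\|_2^2\big)E.
\end{equation}

\emph{Step 3.} Let $t\in[2\tau,t^+)$. By \eqref{integrated} there is $t_1\in[t-\tau,t]$ with $E(t_1)\leq C(\tau)$. Gronwall's lemma, \eqref{zenergy} and \eqref{integrated} then give $E(t)\leq C(\tau)$.

For $t\in[3\tau,t^+)$ and $T=(t-\tau,t)$ we integrate \eqref{zenergy} over $T$. It follows that $y$ is bounded by $C(\tau)$ in
$$H^1(T;H^1(\Omega))\cap L_2(T;H^2(\Omega))\hookrightarrow C(\overline T;H^{3/2}(\Omega)).$$
In two dimensions $H^{3/2}(\Omega)\hookrightarrow W_4^1(\Omega)\hookrightarrow C^{1/2}(\overline\Omega)$, which completes the proof.
\end{proof}

\subsection{Global classical solutions}
We can now prove the main result.

\begin{The}\label{thm:global}
Let $N\geq2$ and $p>n+2$, and let $r\in C^2(\RR^N;\RR^N)$ be mass and positivity preserving. Assume one of the following.
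\begin{itemize}
\item[(i)] $\Omega\subset\RR^2$ is a bounded domain of class $C^{2+\alpha}$, and \eqref{T2} holds.
\item[(ii)] Condition \eqref{T1} holds, and either $\Omega$ is a bounded interval, or $\Omega\subset\RR^n$ is a ball or a spherical shell centered at the origin and $y_0$ is radial.
\end{itemize}
Then the following assertions hold.
\begin{itemize}
\item[a)] For each $y_0\in\XX_p$ the unique classical solution of \eqref{MS} exists for all $t>0$.
\item[b)] For each measurable $y_0\colon\Omega\to\DD$ there is a classical solution $y$ of \eqref{MS} on $(0,\infty)$, with values in $\DD$, such that $y(t)\to y_0$ in $L_2(\Omega)$ as $t\to0$.
\item[c)] For all $\tau>0$ and $\tilde p>n+2$, the solutions in \emph{a)} and \emph{b)} satisfy
$$\sup_{t\geq\tau}\|y(t)\|_{W_{\tilde p}^{2-2/\tilde p}}\leq C(\tau,\tilde p),$$
with a constant independent of $y_0$.
\end{itemize}
\end{The}
\begin{proof}
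\emph{Step 1.} For $\tilde p>p$, bounded subsets of $\XX_{\tilde p}$ are relatively compact in $\XX_p$. The existence time is lower semicontinuous on $\XX_p$, hence bounded from below on compact sets. So a solution which is bounded in $\XX_{\tilde p}$ on some interval $[\tau,t^+)$ is global. By Proposition \ref{prop:apriori}, positive solutions are global and satisfy c).

A general $y_0\in\XX_p$ is the limit of $(1-\e)y_0+\e\ee/N$ as $\e\to0$. By continuous dependence, the corresponding positive solutions converge to $y(t)$ in $\XX_p$ for each $t<t^+(y_0)$. Thus $y$ inherits the bound in c) on $[\tau,t^+(y_0))$, and it is global. This proves a).

\emph{Step 2.} For measurable $y_0$ choose smooth $y_0^k\colon\overline\Omega\to\mathring\DD$ which are constant near $\partial\Omega$, radial if required in (ii), and converge to $y_0$ in $L_2(\Omega)$. Let $y^k$ be the corresponding positive solutions. By c) and a diagonal argument, a subsequence of $y^k(1/m)$ converges in $\XX_p$ for every $m\in\mathbb N$. By a) and continuous dependence, this subsequence converges in $\XX_p$, locally uniformly on $(0,\infty)$, to a classical solution $y$ which satisfies c).

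By \eqref{MSA}, \eqref{gradsigma} and Proposition \ref{prop:apriori}, $\|\partial_ty^k(t)\|_{(H^1)'}\leq C(1+t^{-1/2})$. Hence $y(t)\to y_0$ in $(H^1)'$ as $t\to0$, and therefore weakly in $L_2(\Omega)$.

Let $\Psi(y)=\int_\Omega\sum_iy_i\log y_i\,dx$. Since $r_i\geq-\lambda y_i$ and $\log y_i\leq0$, the entropy balance gives $\Psi(y^k(t))\leq\Psi(y_0^k)+Ct$. In the limit, $\Psi(y(t))\leq\Psi(y_0)+Ct$. On $\DD$-valued functions, $\Psi-\frac12\|\cdot\|_2^2$ is convex and continuous in $L_2(\Omega)$, hence weakly lower semicontinuous. It follows that $\limsup_{t\to0}\|y(t)\|_2\leq\|y_0\|_2$, so the convergence is strong.
\end{proof}

\subsection{Convergence to equilibrium}
As in \cite[Section 4]{HMPW} we now consider reversible mass-action kinetics
$$r(y)=\sum_{l=1}^m(\bnu_l^+-\bnu_l^-)\,\mathbf r_l(y),\qquad \mathbf r_l(y)=k_l^-y^{\bnu_l^-}-k_l^+y^{\bnu_l^+},$$
with $k_l^\pm>0$, $\bnu_l^\pm\in\mathbb N_0^N$ and $\bnu_l^+-\bnu_l^-\in\EE$. Let $\mathbb S$ be the span of the vectors $\bnu_l^+-\bnu_l^-$. A point of $\DD$ at which all $\mathbf r_l$ vanish is called a \emph{chemical equilibrium}. We assume that the set $\mathcal E$ of chemical equilibria in $\mathring\DD$ is nonempty. The case $r=0$ is included, with $\mathbb S=\{0\}$.

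\begin{The}\label{thm:conv}
For these kinetics, let $y$ be one of the solutions constructed in Theorem \ref{thm:global}, and let $\bar y_0$ be the mean value of $y_0$. Suppose that $\bar y_0+\mathbb S$ contains no chemical equilibrium in $\DD\setminus\mathring\DD$. Then, as $t\to\infty$, $y(t)$ converges exponentially in $W_p^{2-2/p}$ to a constant $y_\infty\in\mathcal E\cap(\bar y_0+\mathbb S)$.
\end{The}
\begin{proof}
Fix $\mathbf y\in\mathcal E$ and put $R_l^\pm=k_l^\pm y^{\bnu_l^\pm}$. Positive solutions satisfy
$$\frac{d}{dt}\int_\Omega\sum_iy_i\Big(\log\frac{y_i}{\mathbf y_i}-1\Big)dx
=-\int_\Omega\Big(\sigma+\sum_l(R_l^+-R_l^-)(\log R_l^+-\log R_l^-)\Big)dx.$$
The functional on the left and the $R_l^\pm$ are bounded on $\DD$. With \eqref{gradsigma} we obtain
$$\int_1^\infty\int_\Omega\Big(|\nabla y|^2+\sum_l\mathbf r_l(y)^2\Big)dx\,dt\leq C.$$
By Fatou's lemma this also holds for $y$, which is a limit of positive solutions.

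Hence the inner integral tends to zero along some sequence $t_k\to\infty$. By Theorem \ref{thm:global}\,c) we may assume that $y(t_k)\to y_*$ in $\XX_p$. Then $y_*$ is a constant chemical equilibrium. The mean value of $y(t)$ stays in $\bar y_0+\mathbb S$, so that $y_*\in\mathcal E$ by assumption.

According to \cite[Theorem 4.3]{HMPW}, every solution starting sufficiently close to a point of $\mathcal E$ in $\XX_p$ converges exponentially to a point of $\mathcal E$. We apply this to the initial value $y(t_k)$ with $k$ large.
\end{proof}

\appendix
\section{Local theory and a regularity criterion}

The results in this appendix hold for all $n$ and all $f_{ij}>0$. By \cite[Lemmas 2.2 and 2.3]{HMPW}, the Maxwell-Stefan relations are equivalent to $J=-A_0(y)\nabla y$. Here $A_0(y)$ is a linear operator on $\EE$ which is real analytic in $y$ near $\DD$ and has its spectrum in $\{\operatorname{Re}z>0\}$. Thus \eqref{MS} takes the form
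\begin{equation}\label{MSA}
\partial_ty=\dv(A_0(y)\nabla y)+r(y),\qquad \partial_\nu y=0,\qquad y(0)=y_0.
\end{equation}
The following is contained in \cite[Theorems 3.2--3.4 and A.1]{HMPW}.

\begin{The}\label{thm:local}
Let $p>n+2$ and $y_0\in\XX_p$. Then \eqref{MSA} has a unique maximal solution $y\in C([0,t^+);\XX_p)$, $t^+=t^+(y_0)$, which belongs to $W_p^1(0,T;L_p)\cap L_p(0,T;W_p^2)$ for all $T<t^+$. It has the following properties.
\begin{itemize}
\item[a)] It is classical, and $y\in C^1((0,t^+);W_p^{2-2/p})\cap C((0,t^+);C^2(\overline\Omega))$.
\item[b)] The function $t^+$ is lower semicontinuous on $\XX_p$. For $T<t^+(y_0)$, the solution depends continuously on the initial value near $y_0$, as an element of $C([0,T];\XX_p)$.
\item[c)] If the $i$-th component of $y_0$ is nontrivial, then $y_i>0$ on $(0,t^+)\times\overline\Omega$.
\end{itemize}
\end{The}

It is well known that a H\"older bound suffices for the continuation of such solutions. We include a proof, since we need a constant which is independent of the solution.

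\begin{Lem}\label{lem:cont}
Let $y$ be as in Theorem \ref{thm:local}, let $t_0>0$, and assume $\|y(t)\|_{C^{1/2}}+\|y(t)\|_{H^1}\leq R$ for $t\in[t_0,t^+)$. Then for all $\tau>0$ and $\tilde p>n+2$,
$$\|y(t)\|_{W_{\tilde p}^{2-2/\tilde p}}\leq C(R,\tau,\tilde p),\qquad t\in[t_0+\tau,t^+).$$
\end{Lem}
\begin{proof}
\emph{Step 1.} The set $\mathcal K$ of all $\eta\colon\overline\Omega\to\DD$ with $\|\eta\|_{C^{1/2}}\leq R$ is compact in $C(\overline\Omega)$. This has three consequences.

First, \eqref{MSA} bounds $\partial_ty$ in $(H^1)'$. By Ehrling's lemma, $y\colon[t_0,t^+)\to C(\overline\Omega)$ has a modulus of continuity which depends only on $R$.

Secondly, for $\e>0$ cover $\mathcal K$ by finitely many balls of radius $\e$ with smooth centers $\eta_k$. Apply the Gagliardo-Nirenberg inequality $\|\nabla\eta\|_{2\tilde p}^2\leq C\|\eta\|_\infty\|\eta\|_{W_{\tilde p}^2}$ to $\eta=y(t)-\eta_k$. This gives
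\begin{equation}\label{GN}
\|\nabla y(t)\|_{2\tilde p}^2\leq C\e\|y(t)-\ee/N\|_{W_{\tilde p}^2}+C(R,\e).
\end{equation}

Thirdly, for $\eta\in\mathcal K$ the operator $-A_0(\eta)\Delta$ with Neumann conditions has maximal $L_{\tilde p}$-regularity, see \cite[Theorem 8.2]{DHP} and \cite[Section 3.1]{HMPW}. By perturbation and compactness, the constant can be chosen uniformly in $\eta$. Thus, on intervals $T=(t-\theta,t)$ with $\theta\leq1$,
\begin{equation}\label{MR}
\|U(t)\|_{W_{\tilde p}^{2-2/\tilde p}}+\|U\|_{L_{\tilde p}(T;W_{\tilde p}^2)}\leq C(R)\,\|\partial_sU-A_0(\eta)\Delta U\|_{L_{\tilde p}(T\times\Omega)}
\end{equation}
for all $\EE$-valued $U$ in the maximal regularity class with $\partial_\nu U=0$ and $U(t-\theta)=0$.

\emph{Step 2.} Let $t\in[t_0+\tau,t^+)$ and $\theta\leq\min\{\tau,1\}$. Set $\chi(s)=(s-t+\theta)/\theta$ and $U(s)=\chi(s)(y(s)-\ee/N)$. Then
$$\partial_sU-A_0(y(t))\Delta U=\theta^{-1}(y-\ee/N)+\big(A_0(y(s))-A_0(y(t))\big)\Delta U+\chi F,$$
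where $|F|\leq C(1+|\nabla y|^2)$. We apply \eqref{MR} with $\eta=y(t)$. If $\theta$ is small in terms of $R$ and $\tilde p$, the second term on the right is absorbed by the left-hand side of \eqref{MR}. By \eqref{GN} with small $\e$, so is the third, up to a constant. Since $U(t)=y(t)-\ee/N$, the assertion follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE} D. Bakry, M. \'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985, 177--206.

\bibitem{Bothe} D. Bothe, \emph{On the Maxwell-Stefan approach to multicomponent diffusion}, in: Parabolic Problems, Progr. Nonlinear Differential Equations Appl. 80, Birkh\"auser, 2011, 81--93.

\bibitem{BotheA} D. Bothe, \emph{Global strong solutions for Maxwell-Stefan diffusion with additive friction coefficients}, arXiv:2609.06732.

\bibitem{Bothe3} D. Bothe, \emph{Global strong solutions for the ternary Maxwell-Stefan diffusion system}, arXiv:2610.00162.

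\bibitem{BotheD} D. Bothe, \emph{Global strong solutions for the affine Darken class of Maxwell-Stefan diffusion systems}, arXiv:2610.00166.

\bibitem{BGS} L. Boudin, B. Grec, F. Salvarani, \emph{A mathematical and numerical analysis of the Maxwell-Stefan diffusion equations}, Discrete Contin. Dyn. Syst. Ser. B 17 (2012), 1427--1440.

\bibitem{BRZ} M. Braukhoff, C. Raithel, N. Zamponi, \emph{Partial H\"older regularity for solutions of a class of cross-diffusion systems with entropy structure}, J. Math. Pures Appl. 166 (2022), 30--69.

\bibitem{CC} S. Chapman, T. G. Cowling, \emph{The Mathematical Theory of Non-Uniform Gases}, 3rd ed., Cambridge University Press, 1970.

\bibitem{Cygan} J. Cygan, \emph{Subadditivity of homogeneous norms on certain nilpotent Lie groups}, Proc. Amer. Math. Soc. 83 (1981), 69--70.

\bibitem{DJT} E. S. Daus, A. J\"ungel, B. Q. Tang, \emph{Exponential time decay of solutions to reaction-cross-diffusion systems of Maxwell-Stefan type}, Arch. Ration. Mech. Anal. 235 (2020), 1059--1104.

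\bibitem{DHP} R. Denk, M. Hieber, J. Pr\"uss, \emph{$\mathcal R$-boundedness, Fourier multipliers and problems of elliptic and parabolic type}, Mem. Amer. Math. Soc. 166 (2003), no. 788.

\bibitem{Gio} V. Giovangigli, \emph{Multicomponent Flow Modeling}, Birkh\"auser, 1999.

\bibitem{Glaeser} G. Glaeser, \emph{Racine carr\'ee d'une fonction diff\'erentiable}, Ann. Inst. Fourier 13 (1963), 203--210.

\bibitem{GS} N. Guillen, L. Silvestre, \emph{The Landau equation does not blow up}, arXiv:2311.09420.

\bibitem{HMPW} M. Herberg, M. Meyries, J. Pr\"uss, M. Wilke, \emph{Reaction-diffusion systems of Maxwell-Stefan type with reversible mass-action kinetics}, Nonlinear Anal. 159 (2017), 264--284. Statements are numbered as in the arXiv version of October 2013.

\bibitem{HJT} X. Huo, A. J\"ungel, A. E. Tzavaras, \emph{Weak-strong uniqueness for Maxwell-Stefan systems}, SIAM J. Math. Anal. 54 (2022), 3215--3252.

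\bibitem{ISV} C. Imbert, L. Silvestre, C. Villani, \emph{On the monotonicity of the Fisher information for the Boltzmann equation}, arXiv:2409.01183.

\bibitem{JM} A. J\"ungel, D. Matthes, \emph{An algorithmic construction of entropies in higher-order nonlinear PDEs}, Nonlinearity 19 (2006), 633--659.

\bibitem{JS13} A. J\"ungel, I. V. Stelzer, \emph{Existence analysis of Maxwell-Stefan systems for multicomponent mixtures}, SIAM J. Math. Anal. 45 (2013), 2421--2440.

\bibitem{McKean} H. P. McKean, \emph{Speed of approach to equilibrium for Kac's caricature of a Maxwellian gas}, Arch. Ration. Mech. Anal. 21 (1966), 343--367.

\end{thebibliography}

\end{document}
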